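\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\sk}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\LARGE A classification of martingales related to\\[2mm]
the vertex-reinforced jump process}\\[4mm]
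{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Disertori, Merkl, and Rolles found an exponential martingale for the $H^{2|2}$ model and expanded it into a hierarchy of polynomial martingales. We replace the exponential by an arbitrary function from an explicit class, and we show that no larger class works on all graphs. We also determine the exact complex parameter range of the exponential martingale. On $\Z^d$, for all dimensions and all weights, we prove a converse: the martingales that depend only on the field and the Green's function at finitely many vertices are exactly those whose normalized Laplace transform depends on finitely many variables. The polynomial ones are spanned by the known hierarchy. The last statement fails on the half-line.\\[1mm]
{\footnotesize Key words: vertex-reinforced jump process, nonlinear sigma model, martingale, Laplace transform.}
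\end{abstract}

\section{Introduction}

The mixing measure of the vertex-reinforced jump process is a marginal of the supersymmetric hyperbolic sigma model $H^{2|2}$ \cite{ST}. It can also be described by a random Schr\"odinger operator with a potential $\beta$ \cite{STZ}. In \cite{SZ19}, Sabot and Zeng exhausted an infinite graph by finite sets and found two martingales, built from the field $\psi=e^u$ and the Green's function $\hat G$ of these sets. Disertori, Merkl, and Rolles \cite{DMR17} then proved that
\[
\exp\big(\sk{\theta,\psi}-\tfrac12\langle\theta,\hat G\theta\rangle\big),\qquad\theta\le0,
\]
is a martingale along every exhaustion. Its Taylor coefficients form an infinite hierarchy which begins with the two martingales of \cite{SZ19}.

This result was extended in \cite{DMR19} to the remaining real and Grassmann coordinates of $H^{2|2}$. Sabot and Zeng \cite{SZ20} explained it by embedding $\psi$ in a continuous martingale with bracket $\hat G$. These papers construct martingales. As far as we know, the question of which other martingales exist has not been treated. An analogous question for Brownian motion and its maximum was answered by Ob\l\'oj \cite{Ob}.

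In the present paper, we attach to each martingale its \emph{symbol}, which is its Laplace transform divided by that of $\beta$. In suitable variables $z$, the exponential martingale has the symbol $e^{\sk{\theta,z}}$, and the hierarchy corresponds to the monomials. We find all functions of finitely many variables that are symbols on every graph, and all complex $\theta$ for which the exponential is a martingale. On $\Z^d$, we characterize by their symbols all martingales that are measurable functions of finitely many entries of $\psi$ and $\hat G$, and we prove that the hierarchy spans the polynomial ones. These two converse results concern a single lattice with fixed weights.

\paragraph{Overview of this article.}
The results are stated in Section \ref{se:results}. Section \ref{se:tools} collects conditioning formulas and an inversion lemma for Laplace transforms. The results for general graphs are proved in Section \ref{se:construction}. As in \cite{SZ19,DMR17}, the martingale property is verified there by comparing Laplace transforms.

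In Section \ref{se:weights}, we show that the potential outside a ball in $\Z^d$ can be used to vary certain effective weights freely. This replaces the freedom to choose the graph. In Section \ref{se:classification}, it turns the martingale property into a system of differential equations. The solutions are spanned by Ising weights, and we show that only the constant one contributes. Section \ref{se:complete} treats polynomial martingales.

\section{Definitions and main results}\label{se:results}

\subsection{Finite graph}

Let $U$ be a finite set, let $W$ be a symmetric $U\times U$ matrix with non-negative entries and zero diagonal, and let $\eta\in[0,\infty)^U$. For $\beta\in\R^U$, put $H=2\diag\beta-W$. We write $\sk{a,b}=\sum_ia_ib_i$, also for complex vectors. Functions of vectors act componentwise, and subscripts by sets denote restrictions. By the Sabot--Tarr\`es--Zeng--Letac formula (\cite{STZ}, \cite[Theorem 2.2]{LW}),
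\begin{equation}\label{eq:nu}
\nu^{W,\eta}(d\beta)=1_{\{H>0\}}\Big(\frac2\pi\Big)^{|U|/2}
e^{-\frac12\sk{1,H1}-\frac12\sk{\eta,H^{-1}\eta}+\sk{\eta,1}}\frac{d\beta}{\sqrt{\det H}}
\end{equation}
is a probability measure, and
\begin{equation}\label{eq:L}
\int e^{-\sk{z^2-1,\beta}}\,\nu^{W,\eta}(d\beta)=\cL^{W,\eta}(z)
:=e^{-\sum_{\{i,j\}}W_{ij}(z_iz_j-1)-\sk{\eta,z-1}}\prod_{i\in U}\frac1{z_i}.
\end{equation}
Here $H>0$ means positive definite, and the sum runs over unordered pairs. All \emph{Laplace transforms} of measures on $\R^U$ are written in this way, as functions of $z=\sqrt{1+\lambda}\in[1,\infty)^U$.

We call $(W,\eta)$ \emph{pinned} if every vertex is joined by a path of positive weights to a vertex $i$ with $\eta_i>0$. In this case we put $\hat G=H^{-1}$ and $\psi=\hat G\eta$. Both have non-negative entries. The vector $\psi$ is the field $e^u$ of $H^{2|2}$, when $\eta_i$ is the weight between $i$ and the reference vertex. Theorem 2.1 of \cite{DMR17} states that
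\begin{equation}\label{eq:DMR}
\E\Big[e^{\sk{\theta,\psi}-\frac12\langle\theta,\hat G\theta\rangle}e^{-\sk{z^2-1,\beta}}\Big]
=\cL^{W,\eta}(z)\,e^{\sk{\theta,z}},\qquad\theta\in(-\infty,0]^U.
\end{equation}

For a finite set $K$, let $\cA_K$ be the class of all $f:[1,\infty)^K\to\C$ such that, for every $\varepsilon\in(0,1)$,
\[
f(z)\exp\Big(-\sum_{i\in K}z_i^\varepsilon\Big)
\]
is the Laplace transform of a finite complex measure on $[0,\infty)^K$. To describe a large subclass, put
\[
\Sigma_c=\{z\in\C:\Re z>0,\ \Re z^2>c\},\qquad
\Gamma=\{\cosh t+\ii\sinh t:t\in\R\},
\]
with $\Gamma$ oriented upwards. Let $\cH_K$ consist of the functions that are holomorphic on $\Sigma_c^K$ for some $c\in(0,1)$ and satisfy $|f(z)|\le C_\varepsilon\exp(\|z\|^\varepsilon)$ there for every $\varepsilon>0$. Here $\|\cdot\|$ is the maximum norm.

\begin{theorem}[Laplace transform with a prescribed factor]\label{th:finite}
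Let $(W,\eta)$ be pinned, $K\subseteq U$, and $f\in\cA_K$. There is a unique $M_f\in L^1(\nu^{W,\eta})$ with
\begin{equation}\label{eq:main}
\E\big[M_f\,e^{-\sk{z^2-1,\beta}}\big]=\cL^{W,\eta}(z)\,f(z_K),\qquad z\in[1,\infty)^U.
\end{equation}
It is a function of $x=\psi_K$ and $g=\hat G_{KK}$. Moreover $\cH_K\subseteq\cA_K$, and for $f\in\cH_K$,
\begin{equation}\label{eq:contour}
M_f=\frac{\ii^{-|K|}}{\sqrt{\det(2\pi g)}}\int_{\Gamma^K}f(z)\,e^{\frac12\sk{z-x,g^{-1}(z-x)}}\,dz.
\end{equation}
\end{theorem}

\begin{example}
The class $\cH_K$ is an algebra. It contains the exponentials in \eqref{eq:DMR}, all complex powers $z_i^\alpha$, and $\log z_i$. It also contains $f(z)=e^{-\frac12\sk{z,Cz}}$ for every symmetric matrix $C$ with non-negative entries. Applying \eqref{eq:L} with $H-C$ in place of $H$, one finds for this $f$
\[
M_f=1_{\{g^{-1}-C>0\}}\det(1-Cg)^{-1/2}\,e^{-\frac12\sk{x,(1-Cg)^{-1}Cx}}.
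\]
\end{example}

\subsection{Infinite graph}

Consider an infinite, connected, locally finite graph without loops, with vertex set $V$. The edges carry positive weights $W_{ij}=W_{ji}$, and $W_{ij}=0$ for all other pairs. For finite $U\subset V$ and $i\in U$, put $\eta^U_i=\sum_{j\notin U}W_{ij}$. By \cite{SZ19}, there is a random field $(\beta_i)_{i\in V}$ such that each $\beta_U$ has the law $\nu^{W_{UU},\eta^U}$. We denote the corresponding objects by $\psi^U$ and $\hat G^U$, and extend them by $1$ and by $0$, respectively, outside $U$.

A \emph{martingale} is a family $M=(M^U)$, indexed by the finite sets $U\subset V$, of integrable complex functions $M^U$ of $\beta_U$ such that
\[
\E[M^{U'}\mid\beta_U]=M^U\qquad\text{for }U\subseteq U'.
\]
Equivalently, $(M^{V_n})_n$ is a martingale in the usual sense for every exhaustion $V_n\uparrow V$. It is enough to specify $M^U$ for the sets $U$ that contain a given finite set. We say that $M$ is \emph{based on} a finite set $K$ if, for every finite $U\supseteq K$,
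\begin{equation}\label{eq:based}
M^U=F^U(\psi^U_K,\hat G^U_{KK})\qquad\text{a.s.}
\end{equation}
for some Borel function $F^U$. The \emph{symbol} of $M$ is
\[
f(z)=\E\big[M^Ue^{-\sk{z^2-1,\beta}}\big]\big/\E\big[e^{-\sk{z^2-1,\beta}}\big],
\]
where $z\in[1,\infty)^V$ equals $1$ outside the finite set $U$. It does not depend on the choice of $U$, and it determines $M$.

For finitely supported $\theta\in\C^V$, put
\[
M^U(\theta)=e^{\sk{\theta,\psi^U}-\frac12\langle\theta,\hat G^U\theta\rangle},\qquad
M^U_{i_1,\dots,i_m}=\partial_{\theta_{i_1}}\cdots\partial_{\theta_{i_m}}M^U(\theta)\big|_{\theta=0}.
\]
By Theorem 2.6 and Corollary 2.7 of \cite{DMR17}, $M(\theta)$ for real $\theta\le0$ and all $M_{i_1,\dots,i_m}$ are martingales. By \eqref{eq:DMR} and its derivatives at $\theta=0$, their symbols are $e^{\sk{\theta,z}}$ and $z_{i_1}\cdots z_{i_m}$. Both are special cases of part (a) of the next theorem.

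\begin{theorem}[Martingales with a prescribed symbol]\label{th:symbol}
Let $K$ be a finite set and $f:[1,\infty)^K\to\C$.
\begin{itemize}
\item[(a)] If $f\in\cA_K$, then on every graph as above with $K\subset V$, the function $f(z_K)$ is the symbol of a martingale based on $K$. For $U\supseteq K$, this martingale is given by Theorem \ref{th:finite}.
\item[(b)] Conversely, if $f(z_K)$ is the symbol of a martingale on every such graph, then $f\in\cA_K$. For $|K|=1$, it suffices that this holds on one graph.
\end{itemize}
\end{theorem}

\begin{theorem}[Range of the generating martingale]\label{th:range}
On any graph as above, the following are equivalent for finitely supported $\theta\in\C^V$.
\begin{itemize}
\item[(i)] $|\Im\theta_i|\le-\Re\theta_i$ for all $i\in V$.
\item[(ii)] $M(\theta)$ is a martingale.
\item[(iii)] For some exhaustion $V_n\uparrow V$, the sequence $(M^{V_n}(\theta))_n$ is a martingale with respect to $(\sigma(\beta_{V_n}))_n$.
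\end{itemize}
\end{theorem}

The next two theorems concern the nearest-neighbor lattice $\Z^d$, for any $d\ge1$ and any positive weights. We write $|\cdot|$ for the $\ell^1$-norm and $\Lambda_r=\{i\in\Z^d:|i|\le r\}$. Note that a martingale based on a set is also based on every larger set.

\begin{theorem}[Classification]\label{th:class}
A martingale on $\Z^d$ is based on $\Lambda_r$, $r\ge0$, if and only if its symbol depends only on $z_{\Lambda_r}$.
\end{theorem}

No regularity of the functions $F^U$ is assumed, and they may depend on $U$. They are recovered from the symbol by inverting the Laplace transform \eqref{eq:cond} below. Together with Theorem \ref{th:symbol}, the case $r=0$ gives a bijection between $\cA_{\{0\}}$ and the martingales based on the origin.

\begin{theorem}[Completeness of the hierarchy]\label{th:complete}
Let $M$ be a martingale on $\Z^d$ which satisfies \eqref{eq:based} for some finite $K$ with polynomials $F^U$. Then $M$ is a finite linear combination of the constant $1$ and the martingales $M_{i_1,\dots,i_m}$.
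\end{theorem}

\begin{example}[The hierarchy is incomplete on the half-line]
Take $V=\{0,1,2,\dots\}$ with unit weights between neighbors. For $U\supseteq\{0,1,2\}$, the equations for $\psi^U$ and $\hat G^U$ at the vertices $0$ and $1$ give
\[
\hat G^U_{00}\psi^U_2-\hat G^U_{02}\psi^U_0
=2\beta_1\big(\hat G^U_{00}\psi^U_1-\hat G^U_{01}\psi^U_0\big)=2\beta_1\psi^U_0.
\]
Hence the left-hand side is a polynomial martingale. Multiplication by $2\beta_1$ acts on Laplace transforms as $-z_1^{-1}\partial_{z_1}$. The symbol is therefore $z_0(z_0+z_2)/z_1+z_0/z_1^2$, which is not a polynomial.
\end{example}

\paragraph{Remark.}
We do not know whether some form of Theorem \ref{th:class} holds on every graph. We also do not know whether, for $d\ge2$, the martingale property along the single exhaustion $(\Lambda_n)$ suffices in Theorems \ref{th:class} and \ref{th:complete}.

\section{Some tools}\label{se:tools}

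\subsection{Conditioning and scaling}

Let $\beta$ have the law $\nu^{W,\eta}$ on $U$, let $K\subseteq U$, and put $R=U\setminus K$. Write the Schur complement of $H_{RR}$ as
\[
H_{KK}-W_{KR}H_{RR}^{-1}W_{RK}=2\diag\check\beta-W_{KK}-A,
\]
where $A$ has zero diagonal, and put $y=\eta_K+W_{KR}H_{RR}^{-1}\eta_R$. We call $S^R=(A,y)$ the \emph{effective weights}. They are functions of $\beta_R$. The Schur complement is the inverse of $\hat G_{KK}$, and $\psi_K=\hat G_{KK}y$. Hence $(\psi_K,\hat G_{KK})$ and $(\check\beta,S^R)$ determine each other.

\begin{lemma}[Restriction and conditioning, \cite{SZ19,LW}]\label{le:cond}
The law of $\beta_R$ is $\nu^{W_{RR},\eta_R+W_{RK}1}$. Given $\beta_R$, the law of $\check\beta$ is $\nu^{W_{KK}+A,y}$.
\end{lemma}

We record what this says when one vertex $v$ is added to a finite subset $U$ of an infinite graph. Let $1_v$ be the indicator of $v$, and put $p=1_v+\hat G^UW1_v$ and $\gamma=\langle p,\eta^{U\cup\{v\}}\rangle>0$. With $T=\hat G^{U\cup\{v\}}_{vv}$, block inversion gives
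\begin{equation}\label{eq:step}
\psi^{U\cup\{v\}}=\psi^U+(\gamma T-1)p,\qquad\hat G^{U\cup\{v\}}=\hat G^U+Tpp^t.
\end{equation}
Given $\beta_U$, the variable $T$ has the inverse Gaussian density
\[
q_\gamma(t)=(2\pi t^3)^{-1/2}e^{-(1-\gamma t)^2/(2t)},\qquad t>0.
\]
Comparing $q_\gamma$ with $q_{|s|}$, we get
\begin{equation}\label{eq:IG}
\int_0^\infty e^{t(\gamma^2-s^2)/2}q_\gamma(t)\,dt=e^{\gamma-|s|},\qquad s\in\R.
\end{equation}

Two further facts follow from \eqref{eq:L}. First, the restrictions of $\beta$ to sets at distance at least $2$ are independent. Second, under the law tilted by $e^{-\sk{z^2-1,\beta}}$, the field $z^2\beta$ has the law that belongs to the weights $z_iz_jW_{ij}$. This is the local scaling of \cite[Theorem 3.1]{DMR17}.

\subsection{Measurability}

\begin{lemma}\label{le:local}
Let $M\in L^1(\nu^{W,\eta})$ satisfy \eqref{eq:main} for some function $f$. Then a.s.
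\begin{equation}\label{eq:cond}
\E\big[Me^{-\langle z_K^2-1,\check\beta\rangle}\,\big|\,\beta_R\big]
=f(z_K)\,\cL^{W_{KK}+A,y}(z_K),\qquad z_K\in[1,\infty)^K,
\end{equation}
and $M$ is a.s.\ a function of $(\psi_K,\hat G_{KK})$.
\end{lemma}

\begin{proof}
Fix $z_K$. The variable $\E[(M-f(z_K))e^{-\langle z_K^2-1,\beta_K\rangle}\mid\beta_R]$ has vanishing Laplace transform in $z_R$, so it is zero. Since $\beta_K-\check\beta$ is a function of $\beta_R$, Lemma \ref{le:cond} gives \eqref{eq:cond}. By continuity, the null set can be chosen independently of $z_K$.

Put $M'=\E[M\mid\check\beta,S^R]$. By Lemma \ref{le:cond}, $\check\beta$ and $\beta_R$ are conditionally independent given $S^R$. Thus
\[
\E\big[M'e^{-\langle z_K^2-1,\check\beta\rangle}\,\big|\,\beta_R\big]
=\E\big[Me^{-\langle z_K^2-1,\check\beta\rangle}\,\big|\,S^R\big].
\]
The right-hand side of \eqref{eq:cond} is a function of $S^R$, so $M'$ satisfies \eqref{eq:cond} as well. Uniqueness of Laplace transforms gives $M=M'$.
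\end{proof}

\subsection{Laplace inversion}

\begin{lemma}\label{le:inv}
Let $(W,\eta)$ be pinned, $N=|U|$, $0<c<1$, and $0<\varepsilon<1/(N+1)$. Let $f$ be holomorphic on $\Sigma_c^U$ with $|f(z)|\le Ce^{C\|z\|^\varepsilon}$. Then
\[
\omega(\beta)=\frac1{(\pi\ii)^N}\int_{\Gamma^U}f(z)\,\cL^{W,\eta}(z)\,e^{\sk{z^2-1,\beta}}\prod_{j\in U}z_j\,dz
\]
is integrable, vanishes a.e.\ outside $\{H>0\}$, and has the Laplace transform $f\cL^{W,\eta}$.
\end{lemma}

\begin{proof}
Write $z_j=\varrho_j(\cosh t_j+\ii\sinh t_j)$ with $\varrho_j=(\Re z_j^2)^{1/2}>\sqrt c$. Then $|\cL^{W,\eta}(z)|\le Ce^{-\mathcal S}$, where
\[
\mathcal S=\sum_{\{i,j\}}W_{ij}\varrho_i\varrho_j\cosh(t_i-t_j)+\sum_i\eta_i\varrho_i\cosh t_i.
\]
Since $(W,\eta)$ is pinned, each $\varrho_j$ occurs in a non-zero term. For the same reason, each $t_j$ is a sum of at most $N$ of the arguments of $\cosh$ in non-zero terms. Hence, for some $c_1>0$, we have $\mathcal S\ge c_1\|\varrho\|$ and $\mathcal S\ge c_1e^{\|t\|/N}$. As $\|z\|\le\|\varrho\|e^{\|t\|}$, it follows that $\mathcal S\ge c_1\|z\|^{1/(N+1)}$. For every $\alpha\in(0,1)$, there are therefore $C_\alpha,c_\alpha>0$ with
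\[
|f(z)\cL^{W,\eta}(z)|\le C_\alpha\exp\Big(-\alpha\sum_{\{i,j\}}W_{ij}\varrho_i\varrho_j-c_\alpha\|z\|^{1/(N+1)}\Big).
\]
In the variables $\lambda=z^2-1$, the formula for $\omega$ is the Laplace inversion integral over $\Re\lambda=0$. By the last bound, we may shift the contour to $\Re\lambda=\varrho^2-1$. This gives, uniformly in $\varrho\in(\sqrt c,\infty)^U$,
\[
|\omega(\beta)|\le C'_\alpha\exp\Big(\sk{\varrho^2-1,\beta}-\alpha\sum_{\{i,j\}}W_{ij}\varrho_i\varrho_j\Big).
\]
Suppose that $H$ is not positive semidefinite. Its off-diagonal entries are non-positive, so $\sk{a,Ha}<0$ for some $a\in(0,\infty)^U$. Taking $\alpha$ close to $1$, $\varrho=\ell a$, and $\ell\to\infty$, we get $\omega(\beta)=0$. The set $\{\det H=0\}$ is null, which proves the claim on the support. On $\{H>0\}$ we have $\beta\ge0$, and the choice $\sqrt c<\varrho_j<1$ shows that $\omega$ decays exponentially. Fourier inversion identifies its Laplace transform.
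\end{proof}

\section{Martingales on general graphs}\label{se:construction}

\begin{proof}[Proof of Theorem \ref{th:finite}]
Take $0<\varepsilon<1/(|U|+1)$ and write
\[
f\cL^{W,\eta}=\Big(fe^{-\sum_{i\in K}z_i^\varepsilon}\Big)\Big(e^{\sum_{i\in K}z_i^\varepsilon}\cL^{W,\eta}\Big).
\]
The first factor is the Laplace transform of a finite measure on $[0,\infty)^U$. By Lemma \ref{le:inv}, the second one is the Laplace transform of an integrable function on $\{H>0\}$. This set is stable under increasing $\beta$, so the convolution is again an integrable function on it. Dividing by the density \eqref{eq:nu}, we obtain $M_f$. It is unique by uniqueness of Laplace transforms, and it is a function of $(x,g)$ by Lemma \ref{le:local}.

Let $f\in\cH_K$ and $\varepsilon\in(0,1)$. Then $|fe^{-\sum z_i^\varepsilon}|\le Ce^{-\|z\|^\varepsilon/2}$ on $\Sigma_c^K$. The contour shift in the proof of Lemma \ref{le:inv}, now with $W=0$, shows that this function is the Laplace transform of an integrable function on $[0,\infty)^K$. Hence $f\in\cA_K$. The pair $(W_{KK}+A,y)$ is pinned, so we can invert \eqref{eq:cond} by Lemma \ref{le:inv}. We divide the result by the density of $\nu^{W_{KK}+A,y}$. The matrix $H$ of this measure is $g^{-1}$, and $y=g^{-1}x$. Completing the square gives \eqref{eq:contour}.
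\end{proof}

\begin{proof}[Proof of Theorem \ref{th:symbol} -- Martingales with a prescribed symbol]
(a) For $U\supseteq K$, let $M^U$ be the variable $M_f$ for $(W_{UU},\eta^U)$. If $U\subseteq U'$ and $z=1$ outside $U$, then \eqref{eq:main} gives $\E[(M^{U'}-M^U)e^{-\sk{z^2-1,\beta}}]=0$. Hence $\E[M^{U'}\mid\beta_U]=M^U$.

(b) Fix $n\ge1$. We choose a graph and a finite set $U=K\cup R$ such that $W_{KK}=0$, $A=0$, and every path from $K$ to $V\setminus U$ visits at least $n$ vertices of $R$. If $|K|=1$, the ball of radius $n$ in the given graph will do. In general, join the vertices of $K$ to the endpoint of a half-line by separate paths with $n$ inner vertices each, and let $R$ consist of these inner vertices.

For large $s$, the event $\beta_R\in[s,s+1]^R$ has probability at least $e^{-Cs}$ by \eqref{eq:nu}. On this event, the Neumann series for $H_{RR}^{-1}$ gives $\|y\|\le Cs^{-n}$. Hence, for all $\tau>0$, the event $\|y\|\le\tau$ has probability at least $C_n^{-1}\exp(-C_n\tau^{-1/n})$.

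By \eqref{eq:cond}, the function $f(z)e^{-\sk{y,z-1}}/\prod_iz_i$ is the Laplace transform of a measure on $[0,\infty)^K$ with total variation $\E[|M^U|\mid\beta_R]$. For $t\ge y$, the factor $e^{-\sk{t-y,z-1}}$ is the Laplace transform of a probability measure on $[0,\infty)^K$. Consequently, for every $t\in(0,\infty)^K$, the function $f(z)e^{-\sk{t,z-1}}/\prod_iz_i$ is the Laplace transform of a measure $m_t$, and
\begin{equation}\label{eq:TV}
\|m_t\|_{\rm TV}\le\frac{\E|M^U|}{\mathbb P(\|y\|\le\min_it_i)}
\le C'_n\exp\big(C_n(\min_it_i)^{-1/n}\big).
\end{equation}
The measure $m_t$ depends only on $f$ and $t$, so this bound holds for every $n$.

Let $\varepsilon\in(0,1)$. Laplace inversion along $\Re z=a\ge\frac12$ gives $ze^{-z^\varepsilon}=\int_0^\infty e^{-tz}k(t)\,dt$ with $|k(t)|\le Ce^{at-ca^\varepsilon}$. Thus $|k(t)|\le Ce^{-ct^{-\varepsilon}}$ for $t\le1$ and $|k(t)|\le Ce^{t/2}$ for $t\ge1$. By \eqref{eq:TV} with $n>1/\varepsilon$, the integral $\int m_t\prod_ie^{-t_i}k(t_i)\,dt$ defines a finite measure. Its Laplace transform is $f(z)e^{-\sum z_i^\varepsilon}$.
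\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range} -- Range of the generating martingale]
Assume (i). Then $\Re\theta_i\le0$ and $\Re(\theta_i\theta_j)\ge0$ for all $i,j$, so $|M^U(\theta)|\le1$. Hence \eqref{eq:DMR} extends to the interior of the region (i) by analyticity, and to its boundary by dominated convergence. As in the proof of Theorem \ref{th:symbol}(a), this yields (ii). Clearly (ii) implies (iii).

Assume (iii) and suppose that (i) fails. We first show that $\theta$ is real. Choose $n$ such that $\supp\theta$ and its neighbors lie in one connected component $U$ of $V_n$. Then $M^{V_n}(\theta)=M^U(\theta)$, and the non-zero vector $\eta^U$ vanishes on $\supp\theta$. Put $\xi^\pm=\eta^U-\Re\theta\pm\Im\theta$. By \eqref{eq:nu},
\[
\E|M^U(\theta)|=C\int_{\{H>0\}}e^{-\frac12\sk{1,H1}-\frac12\sk{\xi^+,H^{-1}\xi^-}}\frac{d\beta}{\sqrt{\det H}}.
\]
Given $a\in(0,\infty)^U$, consider the point $\beta^0=W_{UU}a/(2a)$. There $H$ is positive semidefinite with kernel $\R a$. Near $\beta^0$, the lowest eigenvalue $\mu$ of $H$ is smooth with non-zero gradient, and $H^{-1}=\mu^{-1}\Pi+O(1)$ with the eigenprojection $\Pi$. Since $e^{c/\mu}$ is not integrable at $\mu=0+$ for $c>0$, we must have
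\[
\sk{\xi^+,a}\sk{\xi^-,a}\ge0\qquad\text{for all }a\in(0,\infty)^U.
\]
As (i) fails, one of the vectors $\xi^\pm$ has entries of both signs. The corresponding linear form changes sign across a hyperplane that meets $(0,\infty)^U$, and the other form must vanish on this hyperplane. So $\xi^+$ and $\xi^-$ are proportional. They agree and are positive on $\supp\eta^U$. Hence they are equal, and $\theta$ is real.

For real $\theta$, any finite $U$, and $v\notin U$, formulas \eqref{eq:step} and \eqref{eq:IG} give
\begin{equation}\label{eq:defect}
\E[M^{U\cup\{v\}}(\theta)\mid\beta_U]=M^U(\theta)\,e^{-2(\sk{\theta,p}-\gamma)_+}.
\end{equation}
Thus $\E M^U(\theta)$ is non-increasing in $U$. By (iii), it is constant for $U\supseteq V_1$. Therefore $\sk{\theta,p}\le\gamma$ a.s.\ for all such $U$ and all $v\notin U$.

Choose a finite connected set $U_0\supseteq V_1\cup\supp\theta$ and a neighbor $v\notin U_0$ of it. Some entry of $\theta$ is positive. So there is a vector $p^0$ with $\sk{\theta,p^0}>0$ which is positive on $U_0$, equals $1$ at $v$, and vanishes elsewhere. Put $\beta=Wp^0/(2p^0)$ on $U_0$. Then $H_{U_0U_0}p^0_{U_0}=W_{U_0v}$, which implies $H_{U_0U_0}>0$. Let $U$ consist of $U_0$ and all neighbors of $U_0\cup\{v\}$ other than $v$. As $\beta\to\infty$ on $U\setminus U_0$, we have $p\to p^0$ and $\gamma\to0$. Hence $\sk{\theta,p}>\gamma$ on a non-empty open subset of $\{H_{UU}>0\}$. This is a contradiction.
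\end{proof}

\section{Varying the effective weights}\label{se:weights}

From now on the graph is $\Z^d$. We write $B_m=\{j:|j|=m\}$, $K=\Lambda_r$, and $B=B_r$. The effective weights of $K$ are supported on $B$. We regard $A$ as a vector indexed by the set $B^{(2)}$ of unordered pairs of distinct vertices in $B$. For $w\in\R^B$, we put $w^{(2)}=(w_iw_j)_{\{i,j\}\in B^{(2)}}$.

\begin{lemma}\label{le:two}
Let $u:\Z^d\to\C$ be finitely supported and non-zero. Then $(Wu)_j\ne0$ for at least two vertices $j\notin\supp u$. If $d\ge2$, they can be chosen in $B_{m+1}$, where $m=\max\{|i|:u_i\ne0\}$.
\end{lemma}

\begin{proof}
For $d=1$, take the outer neighbors of the extreme points of the support. Let $d\ge2$. After reflections, some point of $\supp u$ has coordinate sum $m$, and none has a larger sum. For $k=1,2$, let $i^{(k)}$ maximize the $k$-th coordinate among the points of $\supp u$ with sum $m$. Let $e_k$ be the $k$-th unit vector. Then $i^{(k)}+e_k\in B_{m+1}$, and $i^{(k)}$ is its only neighbor in $\supp u$. The two points $i^{(k)}+e_k$ differ in the first coordinate.
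\end{proof}

Fix $v\notin K$ and $n>|v|$, and put $B'=B\cup\{v\}$ and $R_n=\Lambda_n\setminus(K\cup\{v\})$. On the convex open set $\{H_{R_nR_n}>0\}$, define
\[
G=H_{R_nR_n}^{-1},\qquad X_n=W_{B'R_n}GW_{R_nB'},\qquad P_n=W_{B'R_n}GW_{R_nB_{n+1}},\qquad Y_n=P_n1.
\]
Let $A$ be the off-diagonal part of $(X_n)_{BB}$, and put
\[
y=(Y_n)_B,\qquad w=W_{Bv}+(X_n)_{Bv},\qquad\kappa=(Y_n)_v.
\]
These are the effective weights between $B$, $v$, and the complement of $\Lambda_n$. With $R=\Lambda_n\setminus K$ and $T=\hat G^R_{vv}$, block inversion gives
\begin{equation}\label{eq:S}
S^{R\setminus\{v\}}=(A,y+w),\qquad S^R=(A+Tw^{(2)},\,y+\kappa Tw).
\end{equation}
Given $\beta_{R\setminus\{v\}}$, the density of $T$ is $q_{\kappa+|w|}$.

\begin{lemma}[Free variation]\label{le:sub}
Let $d\ge2$. For all sufficiently large $n$, the map
\[
\beta_{R_n}\mapsto(A,y,w,\kappa)\in\R^{B^{(2)}}\times\R^B\times\R^B\times\R
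\]
is a submersion outside a closed Lebesgue null set.
\end{lemma}

The proof rests on a spanning property of products of solutions, as in inverse problems for electrical networks \cite{CM}.

\begin{proof}
The maps are rational. So it suffices to find one point at which $(X_n,Y_n)$ has a surjective differential, where $X_n$ takes values in the symmetric matrices.

First, $P_n$ is surjective for every $\beta$. Suppose that $\alpha^tP_n=0$ with $\alpha\ne0$. Let $u=\alpha$ on $B'$, $u=GW_{R_nB'}\alpha$ on $R_n$, and $u=0$ elsewhere. Lemma \ref{le:two} provides $j\in R_n\cup B_{n+1}$ with $u_j=0$ and $(Wu)_j\ne0$. But $Wu=2\beta u$ on $R_n$, and $Wu=P_n^t\alpha=0$ on $B_{n+1}$. This is a contradiction.

Next, $\partial X_n/\partial\beta_j=-2h_jh_j^t$, where $h_j=W_{B'R_n}G1_j$. Let $\rho_n$ be the maximal rank of the differential of $X_n$. Letting $\beta\to\infty$ on $B_{n+1}$ shows that $\rho_{n+1}\ge\rho_n$. Suppose that $\rho_n$ is not the full dimension, and fix $\beta_{R_n}$ at which it is attained. Since $P_n$ is surjective, there is $a\in(0,\infty)^{B_{n+1}}$ such that $(P_na)(P_na)^t$ is not in the span of the $h_jh_j^t$, $j\in R_n$.

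The set $C=B_{n+2}\cup B_{n+3}$ is connected because $d\ge2$. Fix $\beta_C$ with $H_{CC}>0$, and fix $k\in C$. The vector $b=W_{B_{n+1}C}H_{CC}^{-1}1_k$ is positive. Put $2\beta=\ell b/a$ on $B_{n+1}$ and let $\ell\to\infty$. For the Green's function $G'$ of $R_{n+3}$, we get $\ell(G'1_k)_{B_{n+1}}\to a$. Hence the corresponding vectors $h'$ satisfy $\ell h'_k\to P_na$, while $h'_j\to h_j$ for $j\in R_n$. It follows that $\rho_{n+3}>\rho_n$. Thus $\rho_n$ is the full dimension for all large $n$.

For such $n$, put $2\beta=\ell\eta^{\Lambda_{n+1}}/a$ on $B_{n+1}$, with a variable $a\in(0,\infty)^{B_{n+1}}$. As $\ell\to\infty$, the map $(\beta_{R_n},a)\mapsto(X_{n+1},\ell Y_{n+1})$ converges to $(X_n,P_na)$, locally together with its derivatives. The limit has a surjective differential wherever $X_n$ has one. This proves the claim for $n+1$.
\end{proof}

\section{Proof of the classification}\label{se:classification}

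If the symbol depends only on $z_K$, the martingale is based on $K$ by Lemma \ref{le:local}. It remains to prove the converse in Theorem \ref{th:class}. Let $M$ be based on $K$, and write its symbol as $f(z_K,z')$, where $z'$ collects the variables outside $K$.

For finite $R\subset\Z^d\setminus K$, Lemma \ref{le:cond} shows that
\[
\E[M^{K\cup R}\mid\beta_R]=\varphi^R(S^R)
\]
for a Borel function $\varphi^R$. If $z'=1$ outside $R$, then
\begin{equation}\label{eq:fphi}
f(1,z')=\E\big[\varphi^R(S^R)e^{-\langle z'^2-1,\beta\rangle}\big]\big/\E\big[e^{-\langle z'^2-1,\beta\rangle}\big].
\end{equation}
Other values of $z_K$ are reached by scaling. Indeed, tilting by $e^{-\langle z_K^2-1,\beta_K\rangle}$ preserves the martingale property for $U\supseteq K$, and scaling multiplies the entries of $\psi^U$ and $\hat G^U$ by constants. So $f(z_K,z')$ is the value at $(1,z')$ of the symbol of a martingale based on $K$, for the weights scaled by $z_K$.

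Take $R=\Lambda_n\setminus K$ and $v\in R$ with $|v|<n$, and abbreviate $\varphi=\varphi^R$ and $\varphi_*=\varphi^{R\setminus\{v\}}$. By \eqref{eq:S}, the martingale property gives, almost surely,
\begin{equation}\label{eq:mean}
\int_0^\infty\varphi(A+tw^{(2)},y+\kappa tw)\,q_{\kappa+|w|}(t)\,dt=\varphi_*(A,y+w).
\end{equation}

\subsection{Dimension one}

Take $v=n-1\ge r+2$. Then $A=0$, and $y$ depends only on the potential to the left of $K$. The vector $w$ is supported at the vertex $r$, and we treat it as a number. The variables $y$, $w$, $\kappa$ are independent. The laws of $w$ and $\kappa$ are equivalent to Lebesgue measure on $(0,\infty)$, since each is conditionally a multiple of an inverse Gaussian variable. The conditional density of $\kappa Tw$ at $\xi>0$ is
\[
\sqrt{\frac{w\kappa}{2\pi\xi^3}}\exp\Big(w+\kappa-\frac{w\kappa}{2\xi}-\frac{(w+\kappa)^2\xi}{2w\kappa}\Big).
\]
Hence the left-hand side of \eqref{eq:mean} is symmetric in $w$ and $\kappa$. The right-hand side does not depend on $\kappa$, so it is a.s.\ a function of $y$ alone. By \eqref{eq:fphi} for $R\setminus\{v\}$ and independence, $f(1,z')$ does not depend on the variables to the right of $K$, provided that $z'=1$ outside $\Lambda_{n-2}$. The same holds on the left. Since $n$ and the weights are arbitrary, Theorem \ref{th:class} follows for $d=1$.\qed

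\subsection{Higher dimensions}

Let $d\ge2$. For $\sigma\in\{-1,1\}^B$, we introduce the Ising weight
\[
I_\sigma(A,y)=\exp\Big(\sum_{\{i,j\}\in B^{(2)}}(1-\sigma_i\sigma_j)A_{ij}+\sum_{i\in B}(1-\sigma_i)y_i\Big).
\]
These functions are linearly independent on every non-empty open set. Let $n$ be as in Lemma \ref{le:sub}, and let $\Omega$ be the image of the set on which the map of that lemma is a submersion. The set $\Omega$ is open. The law of $(A,y,w,\kappa)$ is absolutely continuous and concentrated on $\Omega$, and its density is locally bounded away from zero there.

\begin{lemma}[Ising weights]\label{le:ising}
Let $(A^0,y^0,w^0,\kappa^0)\in\Omega$. There are constants $c_\sigma$ such that $\varphi=\sum_\sigma c_\sigma I_\sigma$ a.e.\ in a neighborhood of the half-line
\[
\{(A^0+t(w^0)^{(2)},\,y^0+\kappa^0tw^0):t>0\}.
\]
If $c_\sigma\ne0$, then $\kappa^0+\sk{\sigma,w^0}\ge0$.
\end{lemma}

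\begin{proof}
Identity \eqref{eq:mean} holds Lebesgue-a.e.\ on $\Omega$, and its left-hand side with $|\varphi|$ in place of $\varphi$ is locally integrable on $\Omega$. Choose an open box $\Omega_1\times\Omega_2\times J$ for the variables $((A,y),w,\kappa)$ which contains the given point and is relatively compact in $\Omega$. For small $\varepsilon>0$ and $a\in[1,1+\varepsilon]$, the points $(A,y,aw,a\kappa)$ still lie in $\Omega$.

\emph{Step 1: a heat equation in two variables.} For fixed $(A,y,w)$, put
\[
\Psi(t,\xi)=e^{-|w|\xi-|w|^2t/2}\,\varphi(A+tw^{(2)},y+\xi w),\qquad
\Phi(s,\kappa)=\frac{e^{-\kappa^2/(2s)}}{\sqrt{2\pi s}}\,\Psi\Big(\frac1s,\frac\kappa s\Big).
\]
We apply \eqref{eq:mean} at $(A,y,aw,a\kappa)$ and substitute $a^2t=1/s$. For a.e.\ $(A,y,w)$, the function $\Phi(s,\kappa)e^{-s/2}$ is integrable on $(0,\infty)\times J$, and
\[
\int_0^\infty\Phi(s,\kappa)e^{-a^2s/2}\,ds=a^{-1}e^{-a(\kappa+|w|)}\varphi_*(A,y+aw)
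\]
for a.e.\ $(a,\kappa)\in[1,1+\varepsilon]\times J$. For $\chi\in C_c^\infty(J)$, let $\Phi_\chi(s)=\int\Phi(s,\kappa)\chi(\kappa)\,d\kappa$. The last identity gives
\[
\int_0^\infty\Phi_{\chi''}(s)e^{-a^2s/2}\,ds=a^2\int_0^\infty\Phi_\chi(s)e^{-a^2s/2}\,ds,
\]
first for a.e.\ $a\in[1,1+\varepsilon]$ and then, by analyticity, for all $a>1$. Hence $\Phi_\chi(s)=\frac12\int_0^s\Phi_{\chi''}$. Thus $\partial_s\Phi=\frac12\partial_\kappa^2\Phi$ in the sense of distributions. The passage from $\Psi$ to $\Phi$ is the classical Appell transformation, and so
\begin{equation}\label{eq:heat}
(\partial_t+\tfrac12\partial_\xi^2)\Psi=0\qquad\text{on }\{t>0,\ \xi/t\in J\}.
\end{equation}

\emph{Step 2: polarization.} Put $\tilde\varphi(A,y)=e^{-\sum A_{ij}-\sum y_i}\varphi(A,y)$ and
\[
O_w=\{(A+tw^{(2)},y+\kappa tw):(A,y)\in\Omega_1,\ \kappa\in J,\ t>0\}.
\]
We have $\Psi(t,\xi)=e^{\sum A_{ij}+\sum y_i-t\sum w_i^2/2}\,\tilde\varphi(A+tw^{(2)},y+\xi w)$. For fixed $w$, the argument of $\tilde\varphi$ is a surjective linear function of $(A,y,t,\xi)$. By Fubini's theorem and \eqref{eq:heat}, for a.e.\ $w\in\Omega_2$, the function $\tilde\varphi$ is locally integrable on $O_w$ and satisfies there, as a distribution,
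\[
\sum_{\{i,j\}}w_iw_j(\partial_{A_{ij}}+\partial_{y_i}\partial_{y_j})\tilde\varphi+\frac12\sum_iw_i^2(\partial_{y_i}^2-1)\tilde\varphi=0.
\]
The set $O=\bigcup_{w\in\Omega_2}O_w$ is open and connected. Each of its points has a neighborhood that lies in $O_w$ for an open set of $w$. Hence all coefficients of this quadratic form in $w$ vanish on $O$:
\[
\partial_{y_i}^2\tilde\varphi=\tilde\varphi,\qquad\partial_{A_{ij}}\tilde\varphi=-\partial_{y_i}\partial_{y_j}\tilde\varphi.
\]
Decompose $\tilde\varphi=\sum_\sigma\prod_i\frac12(1-\sigma_i\partial_{y_i})\tilde\varphi$. On the summand with index $\sigma$, the derivative $\partial_{y_i}$ acts as $-\sigma_i$, and $\partial_{A_{ij}}$ acts as $-\sigma_i\sigma_j$. Each summand is thus a multiple of one exponential, which gives $\varphi=\sum_\sigma c_\sigma I_\sigma$ a.e.\ on $O$.

\emph{Step 3: the sign condition.} We have
\[
I_\sigma(A+tw^{(2)},y+\kappa tw)=I_\sigma(A,y)\,e^{t[(\kappa+|w|)^2-(\kappa+\sk{\sigma,w})^2]/2}.
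\]
By \eqref{eq:IG}, the left-hand side of \eqref{eq:mean} equals
\[
\sum_\sigma c_\sigma I_\sigma(A,y)\,e^{\kappa+|w|-|\kappa+\sk{\sigma,w}|}
\]
a.e.\ on the box. This continuous function does not depend on $\kappa$. By linear independence, the same holds for each summand. Hence $c_\sigma\ne0$ forces $\kappa+\sk{\sigma,w}\ge0$ on the box.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class} for $d\ge2$ -- Classification]
Fix $m\ge r+3$ and put $D=\Lambda_m\setminus K$. We consider only $z'$ that equal $1$ outside $\Lambda_{m-1}$. Choose $n>m$ so large that Lemma \ref{le:sub} applies to every $v\in D$, and keep $R=\Lambda_n\setminus K$.

\emph{Step 1: the coefficients.} Consider the open set of points near which $\varphi$ agrees a.e.\ with a linear combination of the $I_\sigma$. On this set, the coefficients are uniquely determined locally constant functions. By Lemma \ref{le:ising}, $S^R$ a.s.\ lies in this set. Denote the coefficients at $S^R$ by $c_\sigma$. As the law of $S^R$ is absolutely continuous,
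\[
\varphi(S^R)=\sum_\sigma c_\sigma I_\sigma(S^R)\qquad\text{a.s.}
\]
For each $v\in D$, varying $\beta_v$ moves $S^R$ along a half-line as in Lemma \ref{le:ising}. So $c_\sigma$ is a.s.\ a function of $\beta_{R\setminus\{v\}}$. The domain $\{H_{RR}>0\}$ is a countable union of translates of $(0,\infty)^R$. On each translate, Fubini's theorem shows that $c_\sigma$ is a.e.\ a function of $\beta_{R\setminus D}$. For fixed $\beta_{R\setminus D}$, any two non-empty sections of translates overlap. Hence $c_\sigma$ is a.s.\ a function of $\beta_{R\setminus D}$.

Let $v\in B_{r+1}$. If $\beta\to\infty$ on $D\setminus\{v\}$, then $w\to W_{Bv}$ and $\kappa\to0$. By the sign condition in Lemma \ref{le:ising}, $c_\sigma=0$ a.s.\ unless
\begin{equation}\label{eq:sign}
W_{RB}\,\sigma\ge0\quad\text{componentwise}.
\end{equation}

\emph{Step 2: the symbol.} Put $\eta^\sigma=\eta^{\Lambda_n}_R+W_{RB}\sigma$. The law of $\beta_R$ is $\nu^{W_{RR},\eta^1}$. Expanding the quadratic forms, we find
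\[
I_\sigma(S^R)=\exp\big(\tfrac12\sk{\eta^1,H_{RR}^{-1}\eta^1}-\tfrac12\sk{\eta^\sigma,H_{RR}^{-1}\eta^\sigma}\big).
\]
Under \eqref{eq:sign} we have $\eta^\sigma\ge0$, and therefore
\[
I_\sigma(S^R)\,\nu^{W_{RR},\eta^1}=e^{\sk{\eta^1-\eta^\sigma,1}}\,\nu^{W_{RR},\eta^\sigma}.
\]
By \eqref{eq:L}, the law of $\beta_{R\setminus D}$ under $\nu^{W_{RR},\eta^\sigma}$ does not depend on $\sigma$, and $\beta_{R\setminus D}$ is independent of $\beta_{\Lambda_{m-1}\setminus K}$ under this measure. Hence \eqref{eq:fphi} and \eqref{eq:L} give
\[
f(1,z')=\sum_\sigma\E[c_\sigma]\,e^{\sk{\eta^1-\eta^\sigma,z'}}.
\]
Here the $c_\sigma$ are integrable. Indeed, the same computation conditional on $\beta_{R\setminus D}$ shows that $\sum_\sigma c_\sigma e^{\sk{\eta^1-\eta^\sigma,z'}}$ is integrable for every $z'$, and the vectors $\eta^\sigma$ are distinct by Lemma \ref{le:two}.

\emph{Step 3: only $\sigma=1$ contributes.} Applying Step 2 to the scaled weights, we obtain
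\[
f(z_K,z')=\sum_\sigma\bar c_\sigma(z_K)\exp\Big(\sum_{i\in B,\ v\in B_{r+1}}(1-\sigma_i)z_iW_{iv}z'_v\Big),
\]
where $\bar c_\sigma(z_K)=0$ unless $\sum_i\sigma_iz_iW_{iv}\ge0$ for all $v\in B_{r+1}$. By Lemma \ref{le:two}, the exponentials are linearly independent functions of $z'$. So the $\bar c_\sigma$ are locally given by Cramer's rule in terms of $f(z_K,z')$ at finitely many $z'$. In particular, they are real analytic on $(1,\infty)^K$.

If $\sigma_i=-1$ for some $i$, then $\bar c_\sigma$ vanishes whenever $z_i$ is large compared with the other coordinates. By analyticity it vanishes identically. Thus $f(z_K,z')=\bar c_1(z_K)$ does not depend on $z'$. By continuity, $f$ does not depend on $z'$ for any $z_K\in[1,\infty)^K$. Since $m$ is arbitrary, the proof is complete.
\end{proof}

\section{Completeness of the hierarchy}\label{se:complete}

For a polynomial $Q$ in $x\in\C^K$, put
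\[
\cW Q(x,g)=\exp\big(-\tfrac12\sk{\partial_x,g\partial_x}\big)Q(x).
\]
The top-degree part of $\cW Q$ in $x$ is that of $Q$. For $Q=x_{i_1}\cdots x_{i_m}$, we have $\cW Q(\psi^U_K,\hat G^U_{KK})=M^U_{i_1,\dots,i_m}$. So in general $\cW Q$ gives the linear combination of the hierarchy that has the symbol $Q$. For $p\in\C^K$, define
\[
\cD_pF(x,g)=\big(\tfrac12\partial_\xi^2+\partial_t\big)F(x+\xi p,\,g+tpp^t)\big|_{\xi=t=0}.
\]
Then $\cD_p\cW Q=0$ for all $p$.

\begin{proof}[Proof of Theorem \ref{th:complete} -- Completeness of the hierarchy]
We may assume that $K=\Lambda_r$ with $r\ge1$. Put $K^\circ=K\setminus B$. Call an entry $h_{ij}$ of a symmetric $K\times K$ matrix \emph{free} if $i,j\in B$ in the case $d\ge2$, and if $i=j\in B$ in the case $d=1$. Let $\cX$ be the set of all pairs $(x,h^{-1})$, where $x\in\C^K$ has no zero on $K^\circ$ and $h$ is an invertible complex symmetric matrix with
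\[
h_{ii}=(Wx)_i/x_i\quad\text{for }i\in K^\circ,\qquad
h_{ij}=-W_{ij}\quad\text{for }i\ne j,\text{ unless }h_{ij}\text{ is free}.
\]
Thus $(hx)_{K^\circ}=0$. We have $(\psi^U_K,\hat G^U_{KK})\in\cX$ for all finite $U\supseteq K$. On $\cX$, a polynomial in $(x,g)$ is a rational function of $x$ and the free entries.

\emph{Step 1: a differential equation.} Let $n$ be large and $F=F^{\Lambda_n}$. We claim that
\begin{equation}\label{eq:D}
\cD_{gw}F(x,g)=0\qquad\text{on }\cX,
\end{equation}
for all $w$ supported on $B$ if $d\ge2$, and for $w=1_r$ and $w=1_{-r}$ if $d=1$.

Let $d\ge2$, fix $v\notin K$, and put $U=\Lambda_n\setminus\{v\}$. In the notation of \eqref{eq:step} and Section \ref{se:weights}, the pair $(x,g)=(\psi^U_K,\hat G^U_{KK})$ satisfies
\[
x=g(y+w),\qquad p_K=gw,\qquad\gamma=\kappa+\sk{w,gy}.
\]
Under $q_\gamma$, the $k$-th moment of $\gamma T$ is a polynomial in $1/\gamma$ which begins with $1+k(k-1)/(2\gamma)$. Hence $\E[M^{\Lambda_n}\mid\beta_U]$ is a polynomial in $(x,g,p_K,1/\gamma)$, and the coefficient of $1/\gamma$ is $\cD_{p_K}F(x,g)$. On the other hand, it equals $F^U(x,g)$. By Lemma \ref{le:sub}, and since $\beta_K$ can be varied freely, $x$, the free entries, $w$, and $\gamma$ jointly cover a non-empty real open set. This proves \eqref{eq:D}.

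For $d=1$, take $v=n-1$. Then $\check\beta$, $y_{-r}$, $w_r$, and $\kappa$ jointly cover an open set. So do $x$, the free entries, and $\gamma$, while $w=(hx)_r1_r$. The same argument gives \eqref{eq:D} for $1_r$, and reflection gives it for $1_{-r}$.

\emph{Step 2: the leading part.} Let $F$ be any polynomial which satisfies \eqref{eq:D} and does not vanish identically on $\cX$. Write $F=\sum_kF_k$, with $F_k$ homogeneous of degree $k$ in $x$. Let $m$ be the largest index for which $F_m$ does not vanish identically on $\cX$. The set $\cX$ is stable under $x\mapsto ax$ for $a\ne0$, and under $x\mapsto x+\xi gw$ for small $\xi$. So we may take the part of degree $m$ in \eqref{eq:D}, and $F_{m+2}$ does not contribute to it. We get
\[
\partial_tF_m(x,\,g+tgww^tg)\big|_{t=0}=0\qquad\text{on }\cX.
\]
This is the derivative with respect to $h=g^{-1}$ in the direction $-ww^t$. These directions span the free entries. Hence $F_m(x,g)=Q(x)$ on $\cX$, for a rational function $Q$ which is homogeneous of degree $m$.

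\emph{Step 3: $Q$ is a polynomial.} The set
\[
Z=\bigcup_{i\ne j\in K^\circ}\{x_i=x_j=0\}\ \cup\ \bigcup_{i\in K^\circ}\{x_i=(Wx)_i=0\}
\]
has codimension $2$ in $\C^K$. A rational function that is not a polynomial has a hypersurface of poles. So it suffices to show that $Q$ is bounded near each $x^0\notin Z$.

At most one $i\in K^\circ$ has $x_i^0=0$. Let $K'$ be $K$ with this vertex removed, if there is one. Let $h(x)$ be the matrix in the definition of $\cX$ with all off-diagonal entries equal to $-W_{ij}$ and with diagonal entries $b_j$, $j\in B$. The submatrix $h'=h(x^0)_{K'K'}$ is well defined. Its rows indexed by $K^\circ\cap K'$ are linearly independent. Indeed, a non-trivial relation would give a function $u\ne0$, supported in $K^\circ\cap K'$, with $(Wu)_j=0$ for all $j\in K'\setminus\supp u$. All neighbors of $K^\circ$ lie in $K$, so this contradicts Lemma \ref{le:two}.

For $b=0$, extend these rows to a basis of the row space of $h'$, indexed by a set $J\supseteq K^\circ\cap K'$. Since $h'$ is symmetric, the principal minor on $J$ is then non-zero. This minor is the coefficient of $\prod_{j\in K'\setminus J}b_j$ in $\det h'$. So we can fix $b$ such that $h'$ is invertible. As $x\to x^0$, the diagonal entry at the removed vertex tends to infinity, and all other entries converge. By block inversion, $h(x)^{-1}$ exists and stays bounded. Hence $Q(x)=F_m(x,h(x)^{-1})$ is bounded near $x^0$.

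\emph{Step 4: induction.} The polynomial $F-\cW Q$ satisfies \eqref{eq:D}, and its parts of degree at least $m$ vanish on $\cX$. Repeating Steps 2 and 3, we find a polynomial $Q_n$ with $F^{\Lambda_n}=\cW Q_n$ on $\cX$. Taking Laplace transforms gives $Q_n(z_K)=f(z_K,1)$, where $f$ is the symbol of $M$. So $Q_n$ does not depend on $n$. Thus $M$ agrees with one fixed linear combination of the hierarchy on all large $\Lambda_n$, and by conditioning on all finite sets.
\end{proof}

\end{document}
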